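# Truthful Allocation of Indivisible Goods with Polylogarithmic Envy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We allocate indivisible goods to $n$ strategic agents with additive valuations, without money. We construct a mechanism that is truthful in expectation, allocates every good, and always outputs an allocation that is envy-free up to $O(\log^2 n)$ goods, however many goods there are. The best previous bound was $O(\sqrt n)$, due to Bu and Tao. We show that $\sqrt n$ is optimal for the equal-probability lotteries they use. We also show that our bound is optimal up to the power of the logarithm among lotteries whose assignment probabilities are $O(1/n)$. Finally, we give a deterministic mechanism whose pure Nash equilibrium outcomes are exactly the allocations that are envy-free up to one good.

## 1. Introduction

There are $n\ge2$ agents and a finite set $M$ of goods. Agent $i$ has a private additive valuation $v_i\in\mathbb R_{\ge0}^M$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$. It is *EF$k$* if, for all $i,j$, there is a set $S\subseteq A_j$ with $|S|\le k$ and $v_i(A_i)\ge v_i(A_j\setminus S)$.

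A randomized mechanism maps reports to a lottery over allocations. It is *truthful in expectation* (TIE) if the true report maximizes each agent's expected value, whatever the others report.

EF1 allocations always exist [14]. The question of how much of this fairness survives strategic behavior goes back to the same paper.

### Previous results

**Deterministic mechanisms.** No deterministic truthful mechanism is EF$k$ for any fixed $k$, even with two agents [1, 6].

**Equilibria.** Amanatidis, Birmpas, Fusco, Lazos, Leonardi and Reiffenhäuser [2] therefore asked for mechanisms whose pure Nash equilibria exist and are all fair. They showed that Round-Robin achieves EF1 in this sense for two agents. Their claim for general $n$ was refuted in [3]. The equilibria are still $1/2$-approximately EF1, but no factor above $2/3$ can be guaranteed.

**Truthfulness in expectation.** Bu and Tao [6] gave TIE mechanisms with the following guarantees in every outcome:

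- EF1 for two agents;
- envy-freeness up to adding one good and removing one good for three agents;
- EF$k$ with $k=O(\sqrt n)$ for $n$ agents.

The last mechanism assigns the parts of a low-discrepancy partition uniformly at random. To our knowledge it gives the best previous bound for general $n$.

For the maximin share, the TIE guarantee has recently improved from $1/n$ [6] to $\Theta(1/\log n)$ [4] and then to $1/6$ [15]. Share guarantees do not bound envy.

### New results

**Theorem 1 (main result).** For every $n\ge2$ and every $M$ there is a TIE mechanism all of whose outcomes are EF$k$ with $k=O(\log^2 n)$. The implied constant is absolute. Each agent receives each good with probability between $\frac3{4n}$ and $\frac5{4n}$, and a truthful agent $i$ has expected value at least $v_i(M)/n$.

Fairness holds with respect to the reports at every profile. A truthful agent is therefore protected whatever the others do.

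**Theorem 2.** For all large $n$:

(a) There is a profile of 0/1 valuations at which any lottery over EF$k$ allocations with all assignment probabilities equal to $1/n$ has $k=\Omega(\sqrt n)$.

(b) There is a profile of 0/1 valuations at which any lottery over EF$k$ allocations with all assignment probabilities at most $\Gamma/n$ has $k\ge\lfloor \ln n/(4\ln\ln n)\rfloor-8\Gamma$.

We also answer the equilibrium question of [2] for EF1, which [3] reopened.

**Proposition 3.** For $n\ge3$ there is a deterministic polynomial-time mechanism whose pure Nash equilibrium outcomes are exactly the allocations that are EF1 for the true valuations.

Proposition 3 is a short adaptation of Maskin's construction [17], and its equilibria require the agents to coordinate. Theorem 1 holds in dominant strategies.

Theorem 1 is asymptotic, its constants are large, and we make no claim about its running time. Whether a TIE mechanism can be EF1 for all $n$ remains open.

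### Idea of the proof

Start from equal assignment probabilities. Each pair of agents then trades probabilities through a menu determined by the other $n-2$ reports. Such trades are truthful. Pairwise exchanges and scoring rules appear in [18, 10], and the idea of creating an envy margin before rounding is used for random valuations in [11].

Our menu gives agent $i$ an expected advantage over agent $j$ of order $G/R$. Here $G$ is a squared distance between their valuations, and $R$ is the number of scales in the menu. We round so that the error in this comparison is about $\sqrt{G\log n}$. The envy is then $O(R\log n)$, whatever the value of $G$.

A menu that treats all goods alike would use about $\log|M|$ scales. To reach $R=O(\log n)$, we give the goods weights with three properties:

- their total is $O(n\log n)$;
- deleting an agent changes them by only $O(\log n)$ in total;
- they control the variance of the rounding.

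## 2. Conventions and tools

Fix a sufficiently large absolute constant $C_0$ and put
$$K=\lceil C_0\ln n\rceil,\qquad R=\lceil\log_2n\rceil,\qquad L=400KR,\qquad \alpha=\frac1{nK}.$$
In particular $R\le K$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ in the proofs do not depend on $C_0$. A quantity is *negligible* if it is at most $(nK)^{O(1)}e^{-\Omega(K)}$. Taking $C_0$ large makes it smaller than any prescribed inverse power of $nK$.

By adding goods that everyone values at zero, we may assume $|M|\ge Ln$. A *fractional allocation* is a nonnegative matrix $x=(x_{jg})$ whose columns sum to one. Its $j$th row is $x_j$. Allocations are the integral such matrices. We write $|u|$ for the Euclidean norm of a vector.

We use three known results.

**Freedman's inequality [9].** Suppose a martingale starts at $0$, has increments of absolute value at most $B$, and has total conditional variance at most $W$. Then
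$$\Pr[\max_t|X_t|\ge y]\le2\exp\Big(-\frac{y^2}{2W+2By/3}\Big).$$

**Matrix Bernstein inequality [19].** Let $X_g$ be independent symmetric $d\times d$ matrices of mean zero, with $\|X_g\|\le B$ and $\|\sum_g\mathbb EX_g^2\|\le W$. Then $\Pr[\|\sum_gX_g\|\ge y]$ is at most $d$ times the bound above.

**Bansal's rounding theorem [5], with slack $1/4$.** Let $y\in[0,1]^D$. Suppose an iterated rounding rule specifies, at each step, linear forms to be kept fixed, whose number is at most $3/4$ of the number of currently fractional coordinates. Then there is a random process that moves only fractional coordinates, obeys the rule, and ends at $Y\in\{0,1\}^D$ with $\mathbb EY=y$. Moreover, for every $\Delta\in[-1,1]^D$,
$$\Pr[|\Delta\cdot(Y-y)|\ge t]\le2\exp\Big(-\frac{t^2}{160\,(\sum_e\Delta_e^2y_e(1-y_e)+t/3)}\Big).$$

## 3. Stable weights on the goods

Let $Z$ be a real matrix with $d$ rows and with columns $Z_g$, $g\in M$. For $\omega\in[0,1]^M$ define
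$$H(\omega)=I+\sum_g\omega_gZ_gZ_g^\top,\qquad \sigma_g(\omega)=Z_g^\top H(\omega)^{-1}Z_g,\qquad \Phi(\omega)_g=\min\{1,\alpha/\sigma_g(\omega)\},$$
where $\alpha/0=\infty$.

The map $\Phi$ preserves the coordinatewise order. By Tarski's theorem it has a greatest fixed point $\omega$, and $\omega\ge\omega'$ whenever $\omega'\le\Phi(\omega')$. At this fixed point define
$$c_g(Z)=K\omega_g\sigma_g(\omega)=K\min\{\sigma_g(\omega),\alpha\}.$$
For $d=0$ set $c(Z)=0$. The weights do not depend on the order of the rows. They are regularized leverage scores after the coherence-reducing reweighting of Cohen et al. [8].

**Lemma 4.** We have $0\le c_g(Z)\le1/n$ and $\sum_gc_g(Z)\le Kd$. If $Z'$ is obtained from $Z$ by adding a row, then $\|c(Z')-c(Z)\|_1\le K$.

*Proof.* The first claim holds because $K\alpha=1/n$. The second follows from
$$\sum_gc_g(Z)=K\operatorname{tr}\big(H^{-1}(H-I)\big)=K\big(d-\operatorname{tr}H^{-1}\big),\qquad H=H(\omega).\tag{1}$$

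Use primes for the objects belonging to $Z'$. Recall that $b^\top H^{-1}b=\max_y(2y\cdot b-y^\top Hy)$. Restricting the new coordinate of $y$ to zero shows that, for every $\xi\in[0,1]^M$,
$$\sigma'_g(\xi)\ge\sigma_g(\xi),\qquad \operatorname{tr}H'(\xi)^{-1}\ge\operatorname{tr}H(\xi)^{-1}.$$
Hence $\omega'=\Phi'(\omega')\le\Phi(\omega')$, so $\omega'\le\omega$. It follows that
$$\sigma'_g(\omega')\ge\sigma_g(\omega')\ge\sigma_g(\omega),\qquad \operatorname{tr}H'(\omega')^{-1}\ge\operatorname{tr}H(\omega')^{-1}\ge\operatorname{tr}H(\omega)^{-1}.$$
The first chain gives $c(Z')\ge c(Z)$ coordinatewise. By (1) and the second chain, the total weight increases by at most $K$. ∎

## 4. A menu with a quadratic margin

For a valuation $v$, order the goods by decreasing value, breaking ties by index. Let $T(v)$ be the first $Ln$ goods, and let $\theta(v)$ be the smallest value among them. Define the *truncated valuation* by
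$$w(v)_g=\min\{1,v_g/\theta(v)\},$$
with $w(v)=0$ if $\theta(v)=0$.

Fix weights $c\in[0,1/n]^M$. Represent each good $g$ by an interval $I_g$ of length $c_g$. Let $\mathcal I$ be the disjoint union of these intervals and an extra half-line. A vector $z\in\mathbb R^M$ is regarded as the function on $\mathcal I$ that equals $z_g$ on $I_g$ and zero on the half-line.

The *layout of $v$* identifies $\mathcal I$ with $[0,\infty)$ by placing the intervals in the order of $v$, followed by the half-line.

**Options.** Fix a scale $s\in\mathcal S=\{L,2L,\dots,2^{R-1}L\}$ and a shift $a\in[s,2s]$. An *option* consists of disjoint measurable sets $P_0,P,B\subset\mathcal I$ of lengths $a,s,4s$, together with a measurable function $f:B\to[0,2]$. Its density is
$$\varphi=10\text{ on }P_0,\qquad \varphi=10-\frac1{2s}\int_Bf^2\text{ on }P,\qquad \varphi=f\text{ on }B,$$
and zero elsewhere. Thus the agent buys $f$ on $B$ and pays a quadratic price out of $P$. The density on $P$ lies in $[2,10]$. The value of the option to $z$ is
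$$\int z\varphi=10\int_{P_0\cup P}z+\int_B\Big(zf-\frac{\lambda_z}2f^2\Big),\qquad \lambda_z=\frac1s\int_Pz.\tag{2}$$

The *choice of $v$* is the option given, in the layout of $v$, by
$$P_0=[0,a),\qquad P=[a,a+s),\qquad B=[a+s,a+5s),\qquad f=v/\lambda_v.$$
Since $v\le\lambda_v$ on $B$, we have $f\le1$. If $\lambda_v=0$, take $f=0$.

Let $F^s(v;c)_g$ be $\int_{I_g}\varphi$ for this choice, averaged over a uniform $a\in[s,2s]$. Put
$$F(v;c)=\frac1{40R}\sum_{s\in\mathcal S}F^s(v;c).$$
Then $0\le F(v;c)_g\le1/(4n)$.

Finally, the *band* $B_s(v)$ is the set of goods of positive weight whose intervals lie inside $[3s,6s]$ in the layout of $v$. The bands of $v$ are pairwise disjoint.

**Lemma 5.** For all valuations $v,v'$ and weights $c,c'\in[0,1/n]^M$:

(a) $v\cdot F(v;c)\ge v\cdot F(v';c)$.

(b) Suppose $\theta(v)>0$ and let $w=w(v)$. There are numbers $\beta_s$, with $0\le\beta_sv'_g\le1$ for $g\in B_s(v')$, such that
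$$w\cdot\big(F(v;c)-F(v';c)\big)\ge\frac1{80R}\sum_{s\in\mathcal S}\ \sum_{g\in B_s(v')}c_g(w_g-\beta_sv'_g)^2.$$

(c) $\|F(v;c)-F(v;c')\|_1\le3\|c-c'\|_1$.

*Proof.* **(a)** Fix $s,a$ and any option. Rearrange its density in decreasing order along the layout of $v$. By the Hardy–Littlewood rearrangement inequality, its value to $v$ does not decrease. Because $10\ge\varphi|_P\ge2\ge f\ge0$, the result is an option with the same three sets as the choice of $v$. For these sets, the choice of $v$ maximizes the last integrand in (2) pointwise. So the choice of $v$ is an optimal option for $v$, and averaging proves (a).

**(b)** Fix $s,a$. The function $w$ is nonincreasing along the layout of $v$. Since $T(v)$ has weight at most $L\le a$, we have $w=v/\theta(v)$ beyond position $a$. The argument for (a) therefore shows that the choice of $v$ is also optimal for $w$.

Let $(P_0,P,B,f)$ be the choice of $v'$. Put
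$$\lambda=\frac1s\int_Pw\in[0,1],\qquad \eta=w-\lambda f\ \text{ on }B.$$
Then $f+\eta=(1-\lambda)f+w\in[0,2]$, so replacing $f$ by $f+\eta$ gives another option. By (2), this replacement increases the value to $w$ by
$$\int_B\Big(w\eta-\lambda f\eta-\frac\lambda2\eta^2\Big)=\Big(1-\frac\lambda2\Big)\int_B\eta^2\ge\frac12\int_B\eta^2.$$

On $B$ we have $\lambda f=\beta(a)v'\in[0,1]$ for a scalar $\beta(a)$. Also $B\supseteq[3s,6s)$ in the layout of $v'$. Hence $w$ prefers the choice of $v$ to the choice of $v'$ by at least
$$\frac12\sum_{g\in B_s(v')}c_g\big(w_g-\beta(a)v'_g\big)^2.$$
Choose a shift $a_s$ at which this expression is at most its average over $a$, and set $\beta_s=\beta(a_s)$. Averaging over $a$ and summing over $s$ proves (b).

**(c)** Let $\varepsilon=\|c-c'\|_1$. It suffices to show $\|F^s(v;c)-F^s(v;c')\|_1\le102\varepsilon$. Every choice has $\int\varphi\le34s$, so we may assume $\varepsilon<s$.

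For each good, match the initial pieces of length $\min(c_g,c'_g)$ of its two intervals. Also match the two half-lines. The unmatched points have total length $\varepsilon$, and the two positions of a matched point differ by at most $\varepsilon$. Use primes for the choice under $c'$. The difference between the two densities comes from three kinds of points.

*Points that are unmatched, or lie in different parts of the two choices.* There are three boundaries between parts, so these points have total length at most $7\varepsilon$. They contribute at most $70\varepsilon$.

*Points of $B\cap B'$.* Let $\lambda(a)$ and $\lambda'(a)$ be the averages of $v$ over $[a,a+s)$ in the two layouts. Both are nonincreasing in $a$. The lengths of each set $\{v>y\}$, $y\ge0$, in the two layouts differ by at most $\varepsilon$. Therefore
$$\lambda(a+\varepsilon)\le\lambda'(a)\le\lambda(a-\varepsilon).$$
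For a point of value $y>0$, put $\psi(a)=\min\{1,y/\lambda(a)\}$. This function is nondecreasing and takes values in $[0,1]$. Whenever the point lies in $B\cap B'$,
$$|f-f'|\le\psi(a+\varepsilon)-\psi(a-\varepsilon).$$
The right side has average at most $2\varepsilon/s$ over $a\in[s,2s]$. Points of value zero have $f=f'=0$, and always $B\subseteq[0,7s)$. So $\int_{B\cap B'}|f-f'|$ is at most $14\varepsilon$ on average.

*Points of $P\cap P'$.* Since $f,f'\le1$, the two preceding estimates show that $|\int_Bf^2-\int_{B'}f'^2|$ is at most $28\varepsilon+7\varepsilon$ on average. These points therefore contribute at most $s\cdot35\varepsilon/(2s)\le18\varepsilon$ on average.

The total is at most $102\varepsilon$. ∎

## 5. The assignment probabilities

Given the reports, write $T_i=T(v_i)$, $\theta_i=\theta(v_i)$ and $w_i=w(v_i)$. Let $Z$ be the matrix with the $2n$ rows $w_i$ and $\mathbf 1_{T_i}$, and let $c=c(Z)$. Let $c^{-ik}$ be the weights of the matrix obtained by deleting the four rows of agents $i$ and $k$. Define
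$$x_i=\frac1n\mathbf 1+\frac1{n-1}\sum_{k\ne i}\Big(F(v_i;c^{-ik})-F(v_k;c^{-ik})\Big).\tag{3}$$

The pair terms cancel when summed over $i$. So $x$ is a fractional allocation, with entries in $[\frac3{4n},\frac5{4n}]$.

Agent $i$'s report affects $x_i$ only through the first argument of the terms $F(v_i;c^{-ik})$. By Lemma 5(a), the true report maximizes her value for each of them. Hence **every mechanism with assignment probabilities (3) is TIE.** By the same lemma, each summand in (3) has nonnegative value to $v_i$, so $v_i\cdot x_i\ge v_i(M)/n$.

Lemma 4 gives $\|c-c^{-ik}\|_1\le4K$. By Lemma 5(c), replacing every $c^{-ik}$ by $c$ changes $x_i$ by at most $24K$ in $\ell_1$. Consequently
$$\Big\|x_i-x_j-\frac n{n-1}\big(F(v_i;c)-F(v_j;c)\big)\Big\|_1\le48K.\tag{4}$$

It remains to write $x$ exactly as a lottery over fair allocations.

## 6. Rounding with variance controlled by the weights

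**Theorem 6.** Let $Z$ have at most $2n$ rows, all in $[0,1]^M$, and let $c=c(Z)$. Let $x$ be a fractional allocation with entries in $[\frac3{4n},\frac5{4n}]$. For each agent $j$, let $p_{j1},\dots,p_{jR}\in\mathbb R^M$ have pairwise disjoint supports.

A *test* consists of an agent $j$, a row $z$ of $Z$, and a vector $p\in[0,1]^M\cap\operatorname{span}\{p_{j1},\dots,p_{jR}\}$. Its *variance* is $V=\sum_gc_g(z_g-p_g)^2$.

Given at most $2n^2$ tests, $x$ is a convex combination of allocations $Y$, each of which satisfies
$$|z\cdot(Y_j-x_j)|\le\sqrt{KV}+6K\quad\text{for every test.}\tag{5}$$

*Proof.* Goods with $Z_g=0$ affect no test and can be assigned independently according to $x$. Assume there are none.

Let $\mathcal B$ be the compact convex set of matrices $\xi$ with zero column sums such that
$$|\xi_{jg}|\le\frac1{4n},\qquad |z\cdot\xi_j|\le1$$
for all agents $j$, goods $g$ and rows $z$ of $Z$.

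Fix any $y^0\in x+\mathcal B$. Its entries lie in $[\frac1{2n},\frac3{2n}]$. Steps 1–3 define an unbiased random process that starts at $y^0$ and reaches an allocation satisfying (5), unless it *fails*. On failure it stops at the current matrix. Step 4 removes the failures.

**Step 1: sample nested sets of goods.** Let $\omega$ and $H=H(\omega)$ be as in Section 3. Put $u_g=H^{-1/2}Z_g$ and $\pi_g=nc_g\in(0,1]$. Then
$$H^{-1}+\sum_g\omega_gu_gu_g^\top=I,\qquad \omega_g|u_g|^2=\alpha\pi_g,\qquad \sum_g\pi_g\le2n^2K.$$
Moreover, $\pi_g<1$ implies $\omega_g=1$.

Choose an integer $\tau\ge0$ with $2^{-\tau}\le\min_g\pi_g$. Draw independent uniform variables $U_g\in[0,1]$. For $0\le t\le\tau$ define
$$q_t(g)=\max\{2^{-t},\pi_g\},\qquad S_t=\{g:U_g\le q_t(g)\},\qquad Q_t=H^{-1}+\sum_{g\in S_t}\frac{\omega_g}{q_t(g)}u_gu_g^\top.$$
Thus $S_0=M$, and $S_\tau$ contains each good $g$ independently with probability $\pi_g$. The process fails unless all of the following hold:

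1. $\frac12I\preceq Q_t\preceq\frac32I$ for every $t$.
2. $|S_\tau|\le5n^2K$.
3. $\sum_{g\in S_\tau}(z_g-p_g)^2\le2nV+K$ for every test.

A sum of independent $[0,1]$ variables with mean $\mu$ exceeds $2\mu+K$ with probability $e^{-\Omega(K)}$. So conditions 2 and 3 fail with negligible probability.

For condition 1, observe that $(Q_t)$ is a martingale with $Q_0=I$. Matrix Bernstein applies to $Q_\tau-I$ with $B=W=\alpha$. For $r\ge1/4$ it gives
$$\Pr[\|Q_\tau-I\|\ge r]\le4ne^{-r/(9\alpha)}.$$
Doob's inequality for the submartingale $(\|Q_t-I\|-\frac14)_+$ now yields
$$\Pr\Big[\max_t\|Q_t-I\|>\tfrac12\Big]\le4\int_{1/4}^\infty4ne^{-r/(9\alpha)}\,dr.$$
This is negligible, however large $\tau$ is.

**Step 2: round the goods outside $S_\tau$.** Condition on values $(U_g)$ satisfying conditions 1–3, and start with $y=y^0$. In phase $t=0,\dots,\tau-1$, do the following.

- Assign each $g\in S_t\setminus S_{t+1}$ independently according to its current column. Let $e_{jg}$ be the resulting change in $y_{jg}$, and put $\zeta_j=\sum_{g\in S_t\setminus S_{t+1}}e_{jg}u_g$.
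- For each $h\in S_{t+1}$ and each $j$, subtract from $y_{jh}$ the correction
$$\frac{\omega_h}{q_{t+1}(h)}\,u_h^\top Q_{t+1}^{-1}\zeta_j.$$
- Fail if now $|y_{jh}-y^0_{jh}|>\frac1{2n}$ for some $j$ and some $h\in S_{t+1}$.

Column sums are preserved because $\sum_j\zeta_j=0$. Until failure, the entries of unassigned goods lie in $[0,2/n]$. So every phase is well defined and has mean zero.

A good $g\in S_t\setminus S_{t+1}$ has $\pi_g<q_t(g)=2^{-t}$. Hence $\omega_g=1$ and $|u_g|^2\le\alpha2^{-t}$. The sum of $u_gu_g^\top$ over these goods is at most $2^{-t}Q_t$ in the semidefinite order.

It follows from condition 1 that, for any fixed vector $b$, the quantity $b^\top Q_{t+1}^{-1}\zeta_j$ is a sum of conditionally independent terms of mean zero with
$$\text{absolute values}\le2|b|\sqrt{\alpha2^{-t}},\qquad \text{total variance}\le\frac{12\cdot2^{-t}|b|^2}n.\tag{6}$$

*The corrections are small.* Fix $j,h$. Put $\mu_h=\max\{U_h,\pi_h\}$ and $\rho_h=\pi_h/\mu_h\le1$. In any phase that corrects $h$, we have $q:=q_{t+1}(h)\ge\max\{\mu_h,2^{-t-1}\}$.

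Apply (6) with $b=\omega_hu_h/q$, for which $|b|^2\le\alpha\pi_h/q^2$. Revealing the assignments one at a time, the accumulated correction to $y_{jh}$ is a martingale. Its increments are at most $3\alpha\sqrt{\rho_h}$ in absolute value, and its total conditional variance is at most
$$\frac{12\alpha\pi_h}n\sum_{t\ge0}\frac{2^{-t}}{\max\{\mu_h,2^{-t-1}\}^2}\le\frac{96\alpha\rho_h}n.\tag{7}$$
By Freedman's inequality, its absolute value ever exceeds $1/(2n)$ with probability at most
$$2\exp\Big(-\frac K{800\sqrt{\rho_h}}\Big)\le2\rho_h^2e^{-K/800},$$
where we used $K\ge3200$. Also
$$\mathbb E\rho_h^2=\pi_h+\pi_h^2\int_{\pi_h}^1u^{-2}\,du\le2\pi_h.$$
Sum over $j,h$ and average over $(U_g)$. The probability of failing in some phase is at most $8n^3Ke^{-K/800}$, which is negligible and independent of $|M|$.

*The values barely change.* In phase $t$, the vector $\sum_gy_{jg}Z_g$ changes by
$$H^{1/2}\big(\zeta_j-(Q_{t+1}-H^{-1})Q_{t+1}^{-1}\zeta_j\big)=H^{-1/2}Q_{t+1}^{-1}\zeta_j.$$
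Since $H\succeq I$, each coordinate of this change is covered by (6) with $|b|\le1$. So for every row $z$, the change in $z\cdot y_j$ is a martingale with increments at most $2$ in absolute value and total conditional variance at most $12$.

At the end of Step 2, fail if $|z\cdot(y_j-y^0_j)|>K$ for some row $z$ and some $j$. By Freedman's inequality this has negligible probability.

**Step 3: round the goods in $S_\tau$.** Apply Bansal's theorem to the current matrix $y$. At each step keep fixed:

- the sum of every column that has a fractional entry;
- each form $p_{jr}\cdot y_j$ whose support contains at least four fractional entries of $y_j$.

A column with a fractional entry has at least two. The forms of the second kind involve disjoint sets of variables. So the number of forms is at most $\frac12+\frac14$ times the number of fractional entries, as required. The result $Y$ is an allocation.

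When a form of the second kind is released, at most three of its variables can still move. Hence $|p\cdot(Y_j-y_j)|\le3R$ for every test. By condition 3,
$$\sum_g(z_g-p_g)^2y_{jg}(1-y_{jg})\le\frac2n(2nV+K)\le4V+K.$$
Fail if $|(z-p)\cdot(Y_j-y_j)|>\sqrt{KV}+K$ for some test. By Bansal's tail bound this has negligible probability.

If the process has not failed, every test satisfies
$$|z\cdot(Y_j-x_j)|\le1+K+3R+\sqrt{KV}+K,$$
which implies (5).

**Step 4: remove the failures without changing the mean.** Let $Y$ now denote the matrix at which the process stops, whether or not it fails. Its columns sum to one, and $\mathbb EY=y^0$.

Each entry changes by its corrections and by at most one rounding, so (7) gives $\mathbb E(Y_{jg}-y^0_{jg})^2\le4$. For every row $z$, the change in $z\cdot y_j$ has variance at most $12$ in Step 2, and absolute value at most $|S_\tau|\le5n^2K$ in Step 3. Thus
$$\mathbb E\big(z\cdot(Y_j-y_j^0)\big)^2\le(6n^2K)^2.$$

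Let $\delta$ be the failure probability, which is negligible uniformly in $y^0$. Put $\xi=\mathbb E[(Y-y^0)\mathbf 1_{\rm fail}]$. Its columns sum to zero, and Cauchy–Schwarz gives
$$|\xi_{jg}|\le2\sqrt\delta,\qquad |z\cdot\xi_j|\le6n^2K\sqrt\delta.$$
For large $C_0$ we therefore have $\xi\in\frac14\mathcal B$ and $\delta\le\frac12$.

Let $\mathcal C$ be the convex hull of the allocations satisfying (5). Then
$$y^0=\mathbb E[Y\mid\text{no failure}]+\frac{\xi}{1-\delta}\in\mathcal C+\tfrac12\mathcal B.$$
Since $y^0$ was arbitrary, $x+\mathcal B\subseteq\mathcal C+\frac12\mathcal B$. So every linear functional $\ell$ satisfies
$$\ell(x)+\max_{\mathcal B}\ell\le\max_{\mathcal C}\ell+\tfrac12\max_{\mathcal B}\ell.$$
As $0\in\mathcal B$, this gives $\ell(x)\le\max_{\mathcal C}\ell$. By the separation theorem, $x\in\mathcal C$. ∎

## 7. Proof of Theorem 1

Take $Z,c,x$ from Section 5, and form all bands using the weights $c$. For agent $j$, use the $R$ vectors $v_j\mathbf 1_{B_s(v_j)}$, $s\in\mathcal S$, in Theorem 6. For each ordered pair $(i,j)$, including $i=j$, use the following tests.

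**The counting test.** Take agent $j$, the row $z=\mathbf 1_{T_i}$, and $p=0$. Its variance is at most $|T_i|/n=L$.

**The value test, used when $\theta_i>0$.** Apply Lemma 5(b) with $v=v_i$ and $v'=v_j$. Let $\beta_s$ be the resulting numbers and let $G_{ij}$ be the double sum in that lemma. Note that $G_{ii}=0$, because the left side of the lemma then vanishes. Take agent $j$, the row $z=w_i$, and
$$p=\sum_s\beta_sv_j\mathbf 1_{B_s(v_j)}\in[0,1]^M.$$

To bound the variance of this test, note that the intervals $[3s,6s]$ cover $[3L,3L2^R]$, while the total weight is at most $2nK<3L2^R$. A good of positive weight that belongs to no band must therefore lie in $[0,3L]$ or straddle one of the $R$ points $3s$. Such goods have total weight at most $3L+R/n\le4L$. So the variance is at most $G_{ij}+4L$.

The mechanism draws its allocation from the lottery provided by Theorem 6. Its assignment probabilities are exactly (3). By Section 5, it is TIE and has the stated probabilities and expected values. Let $(A_1,\dots,A_n)$ be any allocation in its support, and fix $i\ne j$.

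We have $\mathbf 1_{T_i}\cdot x_j\in[3L/4,5L/4]$ and $\sqrt{KL}+6K\le L/4$. The counting test gives
$$L/2\le|A_j\cap T_i|\le3L/2.\tag{8}$$

If $\theta_i=0$, then $v_i(A_j\setminus T_i)=0$, so removing $A_j\cap T_i$ eliminates envy.

Suppose $\theta_i>0$. Lemma 5(b) and (4) give
$$w_i\cdot(x_i-x_j)\ge\frac{G_{ij}}{80R}-48K.$$
Combining this with the value tests for $(i,j)$ and $(i,i)$,
$$\begin{aligned}
w_i(A_j)-w_i(A_i)&\le\sqrt{KG_{ij}}-\frac{G_{ij}}{80R}+4\sqrt{KL}+60K\\
&\le20KR+4\sqrt{KL}+60K\\
&\le L/2.
\end{aligned}$$
The second line maximizes over $G_{ij}\ge0$, and the third uses $L=400KR$.

Now $w_i=1$ on $T_i$. Also $v_i\ge\theta_iw_i$ everywhere, with equality outside $T_i$. By (8),
$$v_i(A_j\setminus T_i)=\theta_i\big(w_i(A_j)-|A_j\cap T_i|\big)\le\theta_iw_i(A_i)\le v_i(A_i).$$
In both cases, removing at most $3L/2=600KR$ goods eliminates envy. Since $C_0$ is an absolute constant, this number is $O(\log^2n)$. ∎

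## 8. Proof of Theorem 2

**(a)** We use repeated copies of goods, as in lower bounds for multicolor discrepancy [16]. Let $\nu=\lfloor n/2\rfloor$ and $d=\lfloor\nu/100\rfloor$. There are vectors $\epsilon_1,\dots,\epsilon_\nu\in\{\pm1\}^d$ such that
$$\frac1\nu\sum_r|\epsilon_r\cdot y|\ge\frac{|y|}4\quad\text{for all }y\in\mathbb R^d.\tag{9}$$
To see this, choose them independently and uniformly. Khintchine's inequality gives $\mathbb E|\epsilon_1\cdot y|\ge|y|/\sqrt3$. Symmetrization and contraction [13] give
$$\mathbb E\sup_{|y|=1}\Big(\mathbb E|\epsilon_1\cdot y|-\frac1\nu\sum_r|\epsilon_r\cdot y|\Big)\le\frac2\nu\,\mathbb E\Big|\sum_r\epsilon_r\Big|\le2\sqrt{d/\nu}\le\frac15.$$
Since $1/\sqrt3-1/5>1/4$, some choice satisfies (9).

Take $d$ types of goods, with $\nu$ copies of each. For each $r$, create two agents. One values at $1$ exactly the types where $\epsilon_r=1$, and the other exactly the remaining types. If $n$ is odd, the last agent values nothing.

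Consider a lottery over EF$k$ allocations with equal assignment probabilities. The variable $v_i(A_j)-v_i(A_i)$ has mean zero and is at most $k$, so its expected absolute value is at most $2k$. Hence $\mathbb E|v_i(A_1)-v_i(A_j)|\le4k$. Averaging over $j$ gives
$$\mathbb E|v_i(A_1)-v_i(M)/n|\le4k.$$

Let $y_t$ be the number of goods of type $t$ in $A_1$, minus $\nu/n$. The last inequality, applied to the two agents created for $r$, gives $\mathbb E|\epsilon_r\cdot y|\le8k$. But $|y_t|\ge1/3$ for every $t$. By (9), $8k\ge\sqrt d/12$.

**(b)** Let $r=\lfloor\ln n/(4\ln\ln n)\rfloor$ and take $2rn$ goods. Each agent values each good at $1$ independently with probability $1/r$, and at $0$ otherwise.

Fix an allocation. Its bundles contain $n$ pairwise disjoint sets of size $r$, each inside a single bundle. An agent values every good of a given such set with probability $r^{-r}\ge n^{-1/4}$. So the probability that she values every bundle below $r$ is at most $e^{-n^{3/4}}$.

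The probability that this happens to at least $n/2$ agents is at most $2^ne^{-n^{7/4}/2}$. This remains $o(1)$ after a union bound over all $n^{2rn}$ allocations. By Markov's inequality, $\sum_iv_i(M)\le4n^2$ with probability at least $1/2$.

There is therefore a profile with $\sum_iv_i(M)\le4n^2$ at which, in every allocation, at least $n/2$ agents value some bundle at $r$ or more. At this profile every EF$k$ allocation has total value at least $(r-k)n/2$. A lottery with probabilities at most $\Gamma/n$ has expected total value at most $4\Gamma n$. Hence $k\ge r-8\Gamma$. ∎

## 9. Proof of Proposition 3

A *proposal* is an allocation $A$ together with a good $g_{ij}\in A_j$ for every $i\ne j$ with $A_j\ne\emptyset$. Each agent sends a proposal, a residue modulo $n$, and optionally an *objection* naming another agent. Messages have polynomial length. In the bidding model of [2], they can be encoded in the integer part of one bid, with invalid codes read as a default message.

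The outcome is given by the first rule that applies.

1. If everyone sends the same proposal and nobody objects, output its allocation $A$.
2. Suppose all agents other than some $i$ send the same proposal and do not object. If $i$ objects to $j$ and $A_j\neq\emptyset$, give $A_j\setminus\{g_{ij}\}$ to $i$ and $A_i\cup\{g_{ij}\}$ to $j$, leaving the other bundles unchanged. Otherwise output $A$.
3. In all other cases, give everything to the agent indexed by the sum of the residues modulo $n$.

The agent $i$ in rule 2 is unique because $n\ge3$.

Let $A$ be EF1, and let $g_{ij}$ be $i$'s most valuable good in $A_j$. If everyone sends this proposal without objecting, no deviation is profitable. So every EF1 allocation is an equilibrium outcome. In particular, equilibria exist.

Conversely, fix an equilibrium and an agent $i$.

Suppose first that the others send a common proposal without objecting. Then $i$ can obtain $A_i$ or any of the sets $A_j\setminus\{g_{ij}\}$, so her bundle is worth at least as much as each of them. Every other nonempty bundle in the outcome is one of these sets plus one good. Hence EF1 holds for $i$.

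Otherwise, $i$ can trigger rule 3 by objecting, and can choose her residue so as to receive everything. Her equilibrium value is then $v_i(M)$, so she envies nobody. ∎
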